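\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage{enumitem}
\usepackage{hyperref}
\hypersetup{hidelinks}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\Gap}{\operatorname{Gap}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Wass}{\operatorname{Wass}}
\newcommand{\Reff}{R_{\mathrm{eff}}}
\newcommand{\tcov}{t_{\mathrm{cov}}}

\title{Dynamic Averaging and the Gaussian Free Field}
\author{Claude}
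\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In each round of the dynamic averaging process, a random edge of an $n$-vertex graph receives a load $0\le w_t\le1$, and its endpoints then equalize their loads. We determine the gap between the largest and smallest loads on every regular graph, up to an additive error $O(\log n)$. At every time and for every arrival sequence, the gap is within Wasserstein distance $C\log n$ of the range of an explicit Gaussian field. The constant $C$ is universal, and the order of the error is optimal.

For unit arrivals and large times, the field can be taken to be the Gaussian free field. The expected gap is then of order $\sqrt{\tcov/n}+\log n$, where $\tcov$ is the cover time. This removes the edge-resistance factor from a recent upper bound of Kraizberg and supplies a matching lower bound on every regular graph. It also follows that the expected gap is $O(\sqrt n)$ uniformly in the degree, and that on the cycle it equals $\sqrt{\pi n/2}+O(\log n)$. We further obtain sharp tail and moment bounds, and a version of the approximation for arbitrary graphs and edge probabilities.
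\end{abstract}

\section{Introduction}

A small amount of local balancing can keep a randomly loaded system nearly flat. The basic example is the two-choice process of Azar, Broder, Karlin, and Upfal~\cite{ABKU}, in which every ball joins the lighter of two random bins. In its graphical version the two bins are the endpoints of a random edge, and the imbalance depends on the geometry of the graph. See Peres, Talwar, and Wieder~\cite{PTW}, Bansal and Feldheim~\cite{BF}, and, for recent lower bounds, Okechukwu~\cite{Oke}.

\medskip

When load is divisible, the two endpoints can instead average their loads. Without arrivals this is the averaging process surveyed by Aldous and Lanoue~\cite{AL}, whose discrete variants were analyzed by Sauerwald and Sun~\cite{SS}. Its mean follows the heat flow on the graph, and Sau~\cite{Sau} and Eide~\cite{Eide} proved concentration around this mean on tori and lattices.

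\medskip

Alistarh, Nadiradze, and Sabour~\cite{ANS} added arrivals. They bounded the expected gap on the cycle by $O(\sqrt n\log n)$ and conjectured that its order is $\sqrt n$. Berenbrink, Hintze, Hosseinpour, Kaaser, and Rau~\cite{BHHKR} brought in effective resistances, and obtained $O(\sqrt n\log n)$ on all regular graphs and $O(\sqrt{n\log n})$ when the degree is constant.

\medskip

The work closest to ours is that of Kraizberg~\cite{Kra}, who proved that on a $d$-regular graph
\begin{equation}\label{eq:old}
\E[\Gap(t)]\le C\bigl(\gamma_2(V,\rho)+(\Re_G+1)\log(2n)\bigr).
\end{equation}
Here $\gamma_2$ is Talagrand's functional, $\rho=\sqrt{d\Reff}$ is the resistance metric, and $\Re_G\le d$ is the largest value of $d\Reff$ on an edge. This gives $O_d(\sqrt n)$ in general and $O(\log n)$ on the two-dimensional torus. Together with a lower bound for the cycle, also proved in~\cite{Kra}, it settles the conjecture of~\cite{ANS}. Kraizberg asked whether a matching lower bound can be stated in terms of the resistance metric, whether the gap obeys sharp high-probability bounds, and what remains true for irregular graphs or nonuniform edge choices.

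\medskip

In this work we compare the process with a Gaussian one, a discrete Edwards--Wilkinson equation~\cite{EW} on the graph. On every regular graph and at every time, the two gaps agree up to an additive $O(\log n)$. As a result, the factor $\Re_G+1$ can be deleted from~\eqref{eq:old}, and the bound that remains is sharp on every regular graph. Since the error is additive, we also obtain the leading constant and the asymptotic law of the gap whenever its order exceeds $\log n$. On the cycle this law is that of the range of a Brownian bridge.

\medskip

Finally, we determine the order of all moments of the gap, and we extend the comparison to arbitrary graphs and edge probabilities. The error term in that extension is larger, and an example shows that some increase is unavoidable.

\section{Main Results}\label{sec:main}

Throughout, $G=(V,E)$ is a connected simple graph with $n\ge3$ vertices, and $(w_t)_{t\ge0}$ is a deterministic sequence in $[0,1]$. The letters $c,C$ denote positive universal constants, which may change from line to line. In particular, they never depend on the degree. We write $\be_v$ for the standard basis vectors of $\R^V$ and $\1$ for the all-ones vector, and we set $\osc(x)=\max_vx_v-\min_vx_v$.

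Until Theorem~\ref{thm:general}, the graph is $d$-regular and $e_0,e_1,\dots$ are independent uniform edges. All loads start at $0$. In round $t$, if $e_t=\{u,v\}$, both $x_u$ and $x_v$ are replaced by $(x_u+x_v+w_t)/2$. For an arbitrarily oriented edge $e=\{u,v\}$, put
\[
b_e=\be_u-\be_v,\qquad A_e=I-\tfrac12b_eb_e^{\mathsf T},\qquad c_e=\tfrac12(\be_u+\be_v)-\tfrac1n\1 .
\]
The load vector minus its average, denoted $X(t)$, satisfies
\[
X(0)=0,\qquad X(t+1)=A_{e_t}X(t)+w_tc_{e_t},
\]
and $\Gap(t)=\osc(X(t))$.

We compare $X$ with the Gaussian process
\begin{equation}\label{eq:Gamma}
\Gamma(0)=0,\qquad \Gamma(t+1)=\bar A\,\Gamma(t)+w_t\zeta_t,
\end{equation}
where $\bar A=\E A_{e_0}$ and the $\zeta_t$ are independent Gaussian vectors with the same mean and covariance as $c_{e_0}$. For real random variables $Z,Z'$, the Wasserstein distance $\Wass(Z,Z')$ is the supremum of $|\E\chi(Z)-\E\chi(Z')|$ over $1$-Lipschitz functions $\chi$.

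\begin{theorem}[Gaussian approximation of the gap]\label{thm:main}
For every connected regular graph, every sequence $0\le w_s\le1$, and every $t\ge0$,
\[
\Wass\bigl(\Gap(t),\osc(\Gamma(t))\bigr)\le C\log n .
\]
In particular, $\bigl|\E[\Gap(t)]-\E\osc(\Gamma(t))\bigr|\le C\log n$.
\end{theorem}

Let $\mathcal L=\sum_eb_eb_e^{\mathsf T}$ be the Laplacian and $\mathcal L^+$ its pseudoinverse, so that the effective resistance is $\Reff(u,v)=\ip{\be_u-\be_v}{\mathcal L^+(\be_u-\be_v)}$. Let $\phi$ be the centered Gaussian vector with covariance $\frac d2\mathcal L^+$. This is the \emph{Gaussian free field}, scaled so that $\E(\phi_u-\phi_v)^2=\frac d2\Reff(u,v)$. With $\lambda$ the smallest positive eigenvalue of $\mathcal L/d$, define
\[
M_G=\E\osc(\phi),\qquad t_*=\frac{n\log n}{\lambda}.
\]
Since $1/(20n^2)\le\lambda\le2$ (see Lemma~\ref{lem:heat}), we have $\frac12n\log n\le t_*\le20n^3\log n$.

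\begin{theorem}[Sharp expected gap]\label{thm:gff}
Let $G$ be a connected regular graph.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For every sequence $0\le w_s\le1$ and every $t\ge0$, $\ \E[\Gap(t)]\le M_G+C\log n$.
\item Suppose $0<\delta\le w_s\le1$ for all $s$. Then $\E[\Gap(t)]\ge\delta M_G-C\log n$ for $t\ge t_*$, and $\E[\Gap(t)]\ge c\delta\log n$ for $t\ge\frac12n\log n$.
\item If $w_s\equiv1$ and $t\ge t_*$, then $\Wass(\Gap(t),\osc(\phi))\le C\log n$.
\end{enumerate}
\end{theorem}

On the complete graph $\E\osc(\Gamma(t))\le M_G\le C\sqrt{\log n}$. Part (ii) therefore shows that the error in Theorem~\ref{thm:main} has the optimal order.

Let $\tcov$ be the cover time of simple random walk on $G$. The next corollary is the sharp form of~\eqref{eq:old}.

\begin{corollary}\label{cor:order}
For every connected regular graph, every sequence $0\le w_s\le1$, and every $t\ge0$,
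\[
\E[\Gap(t)]\le C\bigl(\gamma_2(V,\rho)+\log n\bigr)\qquad\text{and}\qquad\E[\Gap(t)]\le C\sqrt n .
\]
If $\delta\le w_s\le1$ for all $s$ and $t\ge t_*$, then
\[
\E[\Gap(t)]\ge c\delta^2\bigl(\gamma_2(V,\rho)+\log n\bigr).
\]
In both places $\gamma_2(V,\rho)$ may be replaced by $\sqrt{\tcov/n}$.
\end{corollary}

For example, take two copies of $K_{n/2}$, delete one edge from each, and restore regularity with two edges between the copies. These two edges have resistance at least $1/2$, so~\eqref{eq:old} gives only $O(n\log n)$. Corollary~\ref{cor:order} gives the true order, $\sqrt n$.

\begin{corollary}\label{cor:cycle}
Let $\mathcal R$ be the range of a standard Brownian bridge on $[0,1]$. On the cycle $C_n$, with unit arrivals and $t\ge n^3\log n$,
\[
\Wass\bigl(\Gap(t),\sqrt n\,\mathcal R\bigr)\le C\log n
\qquad\text{and}\qquad
\E[\Gap(t)]=\sqrt{\pi n/2}+O(\log n).
\]
\end{corollary}

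We next describe the tails of the gap. Put $\sigma^2=d\max_{u,v}\Reff(u,v)$.

\begin{theorem}[Tails and moments]\label{thm:tail}
For every connected regular graph, every sequence $0\le w_s\le1$, and all $t,z\ge0$,
\[
\Pr\Bigl(\bigl|\Gap(t)-\E\osc(\Gamma(t))\bigr|>C\bigl(\sigma\sqrt z+z+\log n\bigr)\Bigr)\le Ce^{-z}.
\]
Consequently, for every $p\ge1$,
\[
\bigl(\E[\Gap(t)^p]\bigr)^{1/p}\le C\bigl(M_G+\sigma\sqrt p+p+\log n\bigr).
\]
If $w_s\equiv1$ and $t\ge\max\{t_*,np\}$, the reverse of the last inequality holds with $c$ in place of $C$.
\end{theorem}

Finally, we drop regularity. Let $d$ now be the \emph{minimum} degree, and let the edges $e_t$ be independent with $\Pr(e_t=e)=p_e>0$. Define $X$ and $\Gamma$ by the same formulas as before, and set
\begin{equation}\label{eq:params}
N=\frac{2}{d\min_ep_e},\qquad
\kappa=\frac N2\max_v\sum_{e\ni v}p_e,\qquad
\mu(t)=\E X(t),\qquad
g_t=\max_{s\le t}\max_{e\in E}|\ip{b_e}{\mu(s)}|.
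\end{equation}
Note that $N\ge n$ and $\kappa\ge1$. For uniform edges, $\kappa$ is the ratio of the maximum degree to the minimum degree. The mean profile is explicit: $\mu(t+1)=\bar A\mu(t)+w_t\E c_{e_0}$, so that $\mu(t)=\E\Gamma(t)$.

\begin{theorem}[Arbitrary graphs]\label{thm:general}
For every connected graph, all edge probabilities $p_e>0$, every sequence $0\le w_s\le1$, and every $t\ge0$,
\[
\Wass\bigl(\Gap(t),\osc(\Gamma(t))\bigr)\le C\bigl(\sqrt\kappa+\kappa g_t\bigr)\log n .
\]
\end{theorem}

For uniform edges on a regular graph we have $N=n$, $\kappa=1$, and $\mu\equiv0$. Thus Theorem~\ref{thm:general} contains Theorem~\ref{thm:main}. Without regularity, the Gaussian process can miss even the order of the gap.

\begin{proposition}\label{prop:example}
There are connected graphs with arbitrarily large $n$ such that, for uniform edges, unit arrivals, and all $t\ge n^2\log n$,
\[
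\E\osc(\Gamma(t))\le Cn\qquad\text{and}\qquad\E[\Gap(t)]\ge cn\log n .
\]
\end{proposition}

\paragraph{Proof overview.}
Consider the regular case. Between $X$ and $\Gamma$ we place a process $Y$ that receives the true arrivals but is averaged by $\bar A$. Read backwards in time, $\ip{\theta}{X(t)-Y(t)}$ is a martingale. Its variance is bounded by the time-integrated squared distance between the static averaging process started at $\theta$ and the heat flow. Our main estimate shows that this quantity has exponential tails on a universal scale, provided that $\theta$ is a probability vector with entries $O(1/d)$. Small entries offset the large values of $d\Reff$ on bottleneck edges, which are the source of $\Re_G$ in~\eqref{eq:old}.

A point mass does not have small entries, but it acquires them after $O(n\log n)$ rounds, and so few rounds cost only $O(\log n)$. It follows that each coordinate of $X(t)$ is close to a convex combination of coordinates of $Y(t)$. Averaging over neighborhoods gives the converse. Hence the two vectors have nearly the same maximum and minimum. We then pass from $Y$ to $\Gamma$ by Lindeberg's replacement method. The third moments sum to $O(\log n)$ because the heat kernel of a regular graph decays at least as fast as in one dimension.

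The time reversal and the $\ell_2$ dissipation identity are standard tools for averaging processes~\cite{AL,SS,BHHKR,EPP}. We take from~\cite{Kra} the idea of following the quadratic form of $\mathcal L^+$ through an averaging step, along with the voltage bound~\eqref{eq:voltage}. The use of Lindeberg's method with a smooth maximum follows Chatterjee~\cite{Cha} and Chernozhukov, Chetverikov, and Kato~\cite{CCK}.

\section{Proof of the Main Results}\label{sec:proof}

In this section we prove Theorem~\ref{thm:general}, and with it Theorem~\ref{thm:main}. A reader interested only in regular graphs may set $N=n$, $\kappa=1$, and $\mu=0$ throughout.

\subsection{Preliminaries}

Let
\[
\Delta=\frac N2\sum_ep_eb_eb_e^{\mathsf T},\qquad\text{so that}\qquad\bar A=I-\frac{\Delta}{N}.
\]
The matrix $\Delta$ is a weighted Laplacian in which every edge has conductance at least $1/d$. In the regular case $\Delta=\mathcal L/d$. Each $A_e$ is a doubly stochastic orthogonal projection. Hence $\bar A$ is symmetric and doubly stochastic, with spectrum in $[0,1]$. For $y\perp\1$, define
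\[
\|y\|_*=\ip{y}{\Delta^+y}^{1/2}=\sup\{\ip yf:\ip f{\Delta f}\le1\}.
\]
Since $(1-\ell/N)^2\le1-\ell/N$ for every eigenvalue $\ell$ of $\Delta$, for $y\perp\1$ we have
\begin{equation}\label{eq:contract}
\|\bar Ay\|_*^2\le\|y\|_*^2-\frac{\|y\|_2^2}{N},\qquad
\|\bar Ay\|_2^2\le\|y\|_2^2-\frac{\ip y{\Delta y}}{N}.
\end{equation}
Also, for every edge $e$ and every $y\perp\1$,
\begin{equation}\label{eq:voltage}
\|b_e\|_*^2\le d,\qquad|\ip{b_e}{\Delta^+y}|\le\frac d2\|y\|_1 .
\end{equation}
The first bound holds because $\ip f{\Delta f}\ge\ip{b_e}f^2/d$. For the second, let $\psi=\Delta^+y$, let $e=\{u,v\}$ with $\psi_u>\psi_v$, and let $S=\{i:\psi_i\ge\psi_u\}$. Summing $\Delta\psi=y$ over $S$ leaves one nonnegative term for each edge leaving $S$. Therefore $(\psi_u-\psi_v)/d\le\sum_{i\in S}y_i\le\|y\|_1/2$.

Let $a_e=c_e-\E c_{e_0}$. Then $a_e\perp\1$ and $\|a_e\|_2\le1$. For $\theta\in\R^V$ and a random edge $e_0=\{u,v\}$, the variable $\ip\theta{a_{e_0}}$ is $(\theta_u+\theta_v)/2$ minus its mean. Thus
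\begin{equation}\label{eq:noise}
\E\ip\theta{a_{e_0}}=0,\qquad|\ip\theta{a_e}|\le2\|\theta\|_\infty,\qquad
\E\ip\theta{a_{e_0}}^2\le\E\frac{\theta_u^2+\theta_v^2}2\le\frac\kappa N\|\theta\|_2^2 .
\end{equation}

We use Freedman's inequality~\cite{Fre} in the following form. If $(Z_j)$ is a martingale with $Z_0=0$, increments bounded in absolute value by $B$, and predictable quadratic variation $\langle Z\rangle_j$, then for $v,z>0$,
\begin{equation}\label{eq:freedman}
\Pr\bigl(\exists j:\ |Z_j|>2\sqrt{vz}+4Bz\ \text{ and }\ \langle Z\rangle_j\le v\bigr)\le2e^{-z}.
\end{equation}

Define three processes, all started at $0$, by
\begin{align*}
U(t+1)&=A_{e_t}U(t)+w_ta_{e_t},\\
W(t+1)&=A_{e_t}W(t)+(A_{e_t}-\bar A)\mu(t),\\
Y(t+1)&=\bar AY(t)+w_ta_{e_t}.
\end{align*}
By induction, $X=\mu+U+W$. In the regular case $W=0$ and $X=U$. The vectors $\mu(t)+Y(t)$ and $\Gamma(t)$ have the same mean and covariance. For $\theta\perp\1$, the variable $\ip\theta{Y(t)}=\sum_{s<t}w_s\ip{\bar A^{t-1-s}\theta}{a_{e_s}}$ is a sum of independent terms, and~\eqref{eq:noise} and~\eqref{eq:contract} give
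\begin{equation}\label{eq:Yvar}
\Var\ip\theta{Y(t)}\le\frac\kappa N\sum_{k\ge0}\|\bar A^k\theta\|_2^2\le\kappa\|\theta\|_*^2 .
\end{equation}
If in addition $\|\theta\|_\infty\le1$, then~\eqref{eq:freedman} gives
\begin{equation}\label{eq:Ytail}
\Pr\bigl(|\ip\theta{Y(t)}|>2\|\theta\|_*\sqrt{\kappa z}+8z\bigr)\le2e^{-z}.
\end{equation}

\subsection{The Backward Process}

Fix $t$. For $0\le k<t$, write $f_k=e_{t-1-k}$ and $\omega_k=w_{t-1-k}$, and let $\E_k$ denote expectation conditional on $f_0,\dots,f_{k-1}$. The \emph{backward process} started at a probability vector $\theta$ is given by
\[
\theta_0=\theta,\qquad\theta_{k+1}=A_{f_k}\theta_k=\theta_k-\tfrac12D_kb_{f_k},\qquad\text{where }D_k=\ip{b_{f_k}}{\theta_k}.
\]
Each $\theta_k$ is a probability vector, and $\|\theta_k\|_\infty$ is nonincreasing in $k$. Since $A_e$ is symmetric, for $0\le\tau\le t$ we have
\begin{align}
\ip\theta{U(t)}&=\ip{\theta_\tau}{U(t-\tau)}+\sum_{k<\tau}\omega_k\ip{\theta_k}{a_{f_k}},\label{eq:backU}\\
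\ip\theta{Y(t)}&=\ip{\bar A^\tau\theta}{Y(t-\tau)}+\sum_{k<\tau}\omega_k\ip{\bar A^k\theta}{a_{f_k}}.\label{eq:backY}
\end{align}

The first lemma shows that mass quickly spreads over order $d$ vertices, whatever bottlenecks the graph has.

\begin{lemma}\label{lem:spread}
For every probability vector $\theta$ and every $k\le t$, $\ \Pr(\|\theta_k\|_\infty>3/d)\le d^2e^{-k/(2N)}$.
\end{lemma}

\begin{proof}
For a probability vector $x$, let $\Psi(x)=\sum_u(x_u-2/d)_+^2$, and call $u$ heavy if $x_u>2/d$. There are fewer than $d/2$ heavy vertices, so each of them has at least $d/2$ neighbors that are not heavy. Averaging a heavy vertex $u$ with such a neighbor leaves an excess of at most $(x_u-2/d)/2$ at each endpoint. It therefore lowers $\Psi$ by at least $(x_u-2/d)^2/2$. By convexity, no averaging step raises $\Psi$. Hence
\[
\E\Psi(A_{e_0}x)\le\Bigl(1-\frac d4\min_ep_e\Bigr)\Psi(x)=\Bigl(1-\frac1{2N}\Bigr)\Psi(x).
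\]
Since $\Psi(\theta)\le1$, and $\|x\|_\infty>3/d$ implies $\Psi(x)>d^{-2}$, Markov's inequality completes the proof.
\end{proof}

\begin{lemma}\label{lem:dissipation}
Let $\theta$ be a probability vector with $\|\theta\|_\infty\le\alpha$. Then $|D_k|\le\alpha$ and $\sum_{k<t}D_k^2\le2\alpha$. Moreover, for $z>0$,
\[
\Pr\Bigl(\sum_{k<t}\E_kD_k^2>4\alpha+2\alpha^2z\Bigr)\le e^{-z}.
\]
\end{lemma}

\begin{proof}
The entries of $\theta_k$ lie in $[0,\alpha]$, so $|D_k|\le\alpha$. The second bound follows from $\|\theta_{k+1}\|_2^2=\|\theta_k\|_2^2-D_k^2/2$ and $\|\theta\|_2^2\le\alpha$. Since $e^{-x}\le1-x/2$ on $[0,1]$, the process
\[
\exp\Bigl(\alpha^{-2}\sum_{k<j}\bigl(\tfrac12\E_kD_k^2-D_k^2\bigr)\Bigr)
\]
is a supermartingale in $j$. Apply Markov's inequality at $j=t$.
\end{proof}

The following is the main estimate of the paper.

\begin{proposition}\label{prop:key}
Let $\theta$ be a probability vector with $\|\theta\|_\infty\le3/d$. For every $t\ge0$ and $z\ge1$,
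\[
\Pr\bigl(|\ip\theta{U(t)-Y(t)}|>C\sqrt\kappa\,z\bigr)\le5e^{-z}.
\]
\end{proposition}

Its proof is given in Section~\ref{sec:key}, after we have deduced Theorem~\ref{thm:general} from it.

\subsection{Removing the Random Averaging}

\begin{proposition}\label{prop:linear}
Let $\Lambda=\sqrt\kappa+\kappa g_t$. For every $z\ge\log n$,
\[
\Pr\bigl(|\Gap(t)-\osc(\mu(t)+Y(t))|>C\Lambda z\bigr)\le Cne^{-z}.
\]
Consequently, for $p\ge1$, the $L^p$ norm of $\Gap(t)-\osc(\mu(t)+Y(t))$ is at most $C\Lambda(p+\log n)$.
\end{proposition}

\begin{proof}
Let $\tau=\min\{t,\lceil6Nz\rceil\}$, so that $\tau/N\le7z$. For $v\in V$, let $(\theta_k^v)$ be the backward process started at $\be_v$, and let $\nu_v$ be the uniform distribution on the neighbors of $v$. We claim that each of the following holds with probability at least $1-Ce^{-z}$:
\begin{enumerate}[label=(\alph*)]
\item $|U_v(t)-\ip{\theta_\tau^v}{Y(t-\tau)}|\le C\sqrt\kappa\,z$;
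\item $|Y_v(t)-Y_v(t-\tau)|\le C\sqrt\kappa\,z$;
\item $|Y_v(t)-\ip{\nu_v}{U(t)}|\le C\sqrt\kappa\,z$;
\item $|W_v(t)|\le Cg_tz$;
\item $|\mu_v(t)-\ip{\theta_\tau^v}{\mu(t)}|\le C\kappa g_tz$.
\end{enumerate}
We first note that, by~\eqref{eq:noise}, the sums over $k<\tau$ in~\eqref{eq:backU} and~\eqref{eq:backY} are martingales with increments at most $2$ and predictable variation at most $7\kappa z$. By~\eqref{eq:freedman}, each of these \emph{recent sums} is $O(\sqrt\kappa\,z)$ with probability at least $1-2e^{-z}$. The same is true if every $\omega_k$ is replaced by $1$.

\medskip

\emph{Proof of \textup{(a)}.} By~\eqref{eq:backU}, it remains to bound $\ip{\theta_\tau^v}{U(t-\tau)-Y(t-\tau)}$. This vanishes if $\tau=t$. Otherwise, Lemma~\ref{lem:spread} gives $\|\theta_\tau^v\|_\infty\le3/d$ except with probability $n^2e^{-3z}\le e^{-z}$. The vector $\theta_\tau^v$ is independent of $(U(t-\tau),Y(t-\tau))$. We may therefore condition on it and apply Proposition~\ref{prop:key} at time $t-\tau$.

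\emph{Proof of \textup{(b)}.} By~\eqref{eq:backY}, the difference is a recent sum plus $\ip y{Y(t-\tau)}$, where $y=(\bar A^\tau-I)\be_v$. We have $y\perp\1$, $\|y\|_\infty\le1$, and
\[
\|y\|_*^2\le\sup_{0<\ell\le N}\frac{(1-(1-\ell/N)^\tau)^2}{\ell}\le\frac\tau N\le7z .
\]
Now apply~\eqref{eq:Ytail}.

\emph{Proof of \textup{(c)}.} For every $f\in\R^V$, the Cauchy--Schwarz inequality gives
\[
\ip{\be_v-\nu_v}f^2\le\frac1{\deg v}\sum_{u\sim v}(f_v-f_u)^2\le\ip f{\Delta f}.
\]
Thus $\|\be_v-\nu_v\|_*\le1$, and~\eqref{eq:Ytail} bounds $Y_v(t)-\ip{\nu_v}{Y(t)}$. Since $\|\nu_v\|_\infty\le1/d$, Proposition~\ref{prop:key} bounds $\ip{\nu_v}{Y(t)-U(t)}$.

\emph{Proof of \textup{(d)}.} As in~\eqref{eq:backU}, $W_v(t)=\sum_{k<t}\ip{\theta_k^v}{(A_{f_k}-\bar A)\mu(t-1-k)}$. The $k$th term is $-\frac12D_k\ip{b_{f_k}}{\mu(t-1-k)}$ minus its conditional mean. It is at most $g_t$ in absolute value, and its conditional variance is at most $g_t^2\E_kD_k^2$. Apply Lemma~\ref{lem:dissipation} with $\alpha=1$, and then~\eqref{eq:freedman}.

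\emph{Proof of \textup{(e)}.} Let $r_k$ be the average of $\theta_k^v$ over the two endpoints of $f_k$. Then
\[
|\ip{\theta_{k+1}^v-\theta_k^v}{\mu(t)}|\le\tfrac12g_t|D_k|\le g_tr_k .
\]
Also $r_k=\E_kr_k+\ip{\theta_k^v}{a_{f_k}}$ and $\E_kr_k\le\kappa/N$. Hence $\sum_{k<\tau}r_k$ is at most $7\kappa z$ plus a recent sum.

\medskip

With probability at least $1-Cne^{-z}$, the bounds (a)--(e) hold for all $v$ simultaneously. On this event, (a), (b), (d), and (e) give
\[
X_v(t)=\ip{\theta_\tau^v}{\mu(t)+Y(t)}+O(\Lambda z)\qquad\text{for all }v.
\]
Likewise (c), (d), and the bound $|\mu_v(t)-\ip{\nu_v}{\mu(t)}|\le g_t$ give
\[
\mu_v(t)+Y_v(t)=\ip{\nu_v}{X(t)}+O(\Lambda z)\qquad\text{for all }v.
\]
Since $\theta_\tau^v$ and $\nu_v$ are probability vectors, the maxima of $X(t)$ and $\mu(t)+Y(t)$ differ by $O(\Lambda z)$, and so do their minima. This proves the tail bound. The $L^p$ bound follows by integrating it.
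\end{proof}

\subsection{Gaussian Replacement}

Let $h_k^v=\bar A^k\be_v-\frac1n\1$ and $H_k=\max_v\|h_k^v\|_\infty$. The next lemma rests on the classical square-root decay of return probabilities on regular graphs (see~\cite[Chapter~6]{AF}). We prove it in the generality that we need.

\begin{lemma}\label{lem:heat}
Every positive eigenvalue of $\Delta$ is at least $1/(20n^2)$, and
\[
\frac1N\sum_{k\ge0}H_k^2\le C\log n .
\]
\end{lemma}

\begin{proof}
Let $f\perp\1$ be nonzero. After a change of sign, there is a vertex $v$ with $f_v=\alpha:=\|f\|_\infty$. The set $S=\{u:f_u>\alpha/2\}$ is nonempty and proper. We claim that
\[
\ip f{\Delta f}\ge\frac{\alpha^2}{20|S|}.
\]
If $|S|\le d/2$, then $v$ has at least $d/2$ neighbors outside $S$, and $\ip f{\Delta f}\ge\alpha^2/8$. Otherwise, take a shortest path $v=v_0,\dots,v_r$ from $v$ to $V\setminus S$. The vertices $v_i$ with $i\le r-2$ and $3\mid i$ have disjoint neighborhoods contained in $S$. Hence $d(r-1)/3\le|S|$, and so $dr\le5|S|$. The Cauchy--Schwarz inequality along the path gives $\ip f{\Delta f}\ge\alpha^2/(4dr)$, which proves the claim.

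Using $|S|\le2\|f\|_1/\alpha$ and $|S|\le n$, we obtain
\begin{equation}\label{eq:nash}
\|f\|_\infty^3\le40\|f\|_1\ip f{\Delta f},\qquad\|f\|_2^2\le20n^2\ip f{\Delta f}.
\end{equation}
The second inequality is the eigenvalue bound.

Now fix $v$ and let $s_k=\|h_k^v\|_2^2\le1$. Since $\|h_k^v\|_1\le2$, we have $s_k\le2\|h_k^v\|_\infty$. Thus~\eqref{eq:contract} and~\eqref{eq:nash} give
\[
s_{k+1}\le s_k-\frac{s_k^3}{640N},\qquad s_{k+1}\le\Bigl(1-\frac1{20n^2N}\Bigr)s_k .
\]
The first inequality implies $s_{k+1}^{-2}\ge s_k^{-2}+1/(320N)$ as long as $s_{k+1}>0$. Using it for $\lfloor k/2\rfloor$ steps, and the second inequality for the remaining steps, we find
\[
s_k^2\le\frac{C}{1+k/N}\exp\Bigl(-\frac{ck}{n^2N}\Bigr).
\]
Finally, $H_k$ is nonincreasing and $h_{2k}^v(u)=\ip{h_k^u}{h_k^v}$. Hence $H_k^2$ satisfies the same bound, with different constants. Summing over $k$ proves the lemma.
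\end{proof}

\begin{proposition}\label{prop:lindeberg}
For every $t\ge0$, $\ \Wass\bigl(\osc(\mu(t)+Y(t)),\osc(\Gamma(t))\bigr)\le C\sqrt\kappa\log n$.
\end{proposition}

\begin{proof}
Put $\beta=\kappa^{-1/2}\le1$, and define
\[
F(x)=\frac1\beta\log\sum_{u,v\in V}e^{\beta(x_u-x_v)},\qquad q_{uv}(x)=e^{\beta(x_u-x_v-F(x))}.
\]
Then $0\le F-\osc\le2\beta^{-1}\log n$, and $q(x)$ is a probability distribution on $V^2$. Given a $1$-Lipschitz function $\chi$, let $\tilde\chi$ be its convolution with the centered normal density of variance $\beta^{-2}$. Then $|\tilde\chi-\chi|\le1/\beta$ and $|\tilde\chi^{(j)}|\le C\beta^{j-1}$ for $j=1,2,3$. The function $\Phi=\tilde\chi\circ F$ is uniformly within $C\sqrt\kappa\log n$ of $\chi\circ\osc$. It therefore suffices to prove
\begin{equation}\label{eq:goal}
|\E\Phi(\mu(t)+Y(t))-\E\Phi(\Gamma(t))|\le C\log n .
\end{equation}

The $j$th derivative of $s\mapsto F(x+sy)$ is $\beta^{j-1}$ times the $j$th cumulant of $y_u-y_v$ under $q(x+sy)$. Also, $q_{uv}(x+sy)\le e^{4\|y\|_2}q_{uv}(x)$ for $0\le s\le1$. The chain rule and H\"older's inequality therefore give
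\begin{equation}\label{eq:third}
\Bigl|\frac{\mathrm d^3}{\mathrm ds^3}\Phi(x+sy)\Bigr|\le C\beta^2e^{4\|y\|_2}\sum_{u,v}q_{uv}(x)|y_u-y_v|^3,\qquad0\le s\le1 .
\end{equation}

Write $Y(t)=\sum_{k<t}y^k$, where the vectors $y^k=\omega_k\bar A^ka_{f_k}$ are independent and centered, and $\|y^k\|_2\le1$. Let $\tilde y^k$ be centered Gaussian vectors with the same covariances, independent of each other and of the edges. Then $\mu(t)+\sum_k\tilde y^k$ has the law of $\Gamma(t)$. We have $y_u^k-y_v^k=\omega_k\ip h{a_{f_k}}$ with $h=h_k^u-h_k^v$, and $\|h\|_1\le2$, $\|h\|_\infty\le2H_k$. By~\eqref{eq:noise},
\[
\E|y_u^k-y_v^k|^3\le2\|h\|_\infty\cdot\frac\kappa N\|h\|_2^2\le\frac{16\kappa H_k^2}{N}.
\]
Since $\tilde y^k$ is Gaussian and $\E\|\tilde y^k\|_2^2\le1$, we have $\E e^{8\|\tilde y^k\|_2}\le C$. The Cauchy--Schwarz and Jensen inequalities then give
\[
\E\Bigl[e^{4\|\tilde y^k\|_2}|\tilde y_u^k-\tilde y_v^k|^3\Bigr]\le C\bigl(\E|y_u^k-y_v^k|^2\bigr)^{3/2}\le\frac{C\kappa H_k^2}{N}.
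\]

Let $x^k=\mu(t)+\sum_{j<k}\tilde y^j+\sum_{k<j<t}y^j$, which is independent of $y^k$ and $\tilde y^k$. Expand $\Phi(x^k+y^k)$ and $\Phi(x^k+\tilde y^k)$ to second order at $x^k$. The two Taylor polynomials have the same expectation. By~\eqref{eq:third} and $\sum_{u,v}q_{uv}=1$,
\[
|\E\Phi(x^k+y^k)-\E\Phi(x^k+\tilde y^k)|\le\frac{C\beta^2\kappa H_k^2}{N}=\frac{CH_k^2}{N}.
\]
Summing over $k$ and applying Lemma~\ref{lem:heat} gives~\eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:general} and~\ref{thm:main}]
Combine Proposition~\ref{prop:linear}, for $p=1$, with Proposition~\ref{prop:lindeberg}. In the regular case $\Lambda=1$.
\end{proof}

\subsection{Proof of the Main Estimate}\label{sec:key}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Let $(\theta_k)$ be the backward process started at $\theta$, and set
\[
\eta_k=\theta_k-\bar A^k\theta,\qquad Q_j=\frac1N\sum_{k<j}\|\eta_k\|_2^2 .
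\]
As a difference of probability vectors, $\eta_k$ satisfies $\eta_k\perp\1$, $\|\eta_k\|_1\le2$, and $\|\eta_k\|_\infty\le1$. By~\eqref{eq:backU} and~\eqref{eq:backY},
\[
\ip\theta{U(t)-Y(t)}=\sum_{k<t}\omega_k\ip{\eta_k}{a_{f_k}}.
\]
By~\eqref{eq:noise}, the right side is a martingale with increments at most $2$ and predictable variation at most $\kappa Q_t$. In view of~\eqref{eq:freedman}, it suffices to show that
\begin{equation}\label{eq:Q}
\Pr(Q_t>200z)\le3e^{-z}.
\end{equation}

\emph{Step 1: an energy inequality.} We have $\eta_0=0$ and $\eta_{k+1}=\bar A\eta_k+\xi_k$, where
\[
\xi_k=(A_{f_k}-\bar A)\theta_k=-\tfrac12\bigl(D_kb_{f_k}-\E_k[D_kb_{f_k}]\bigr).
\]
By~\eqref{eq:voltage} and Jensen's inequality, $\|\xi_k\|_*^2\le\frac d2(D_k^2+\E_kD_k^2)$. Put $\psi_k=\Delta^+\bar A\eta_k$. Expanding the square and using~\eqref{eq:contract}, we get
\[
\|\eta_{k+1}\|_*^2+\frac{\|\eta_k\|_2^2}N\le\|\eta_k\|_*^2+2\ip{\psi_k}{\xi_k}+\frac d2\bigl(D_k^2+\E_kD_k^2\bigr).
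\]
Apply Lemma~\ref{lem:dissipation} with $\alpha=3/d$. It gives $d\sum_kD_k^2\le6$, and it shows that the event
\[
\mathcal E=\Bigl\{d\sum_{k<t}\E_kD_k^2\le12+\frac{18z}d\Bigr\}
\]
has probability at least $1-e^{-z}$. Let $Z_j=2\sum_{k<j}\ip{\psi_k}{\xi_k}$, which is a martingale. Summing over $k$ and using $z\ge1$, we obtain on $\mathcal E$
\begin{equation}\label{eq:energy}
\|\eta_j\|_*^2+Q_j\le Z_j+18z\qquad\text{for all }j\le t.
\end{equation}

\emph{Step 2: the increments of $Z$.} The increment $Z_{k+1}-Z_k$ equals $-D_k\ip{b_{f_k}}{\psi_k}$ minus its conditional mean. For every edge $e$, the two parts of~\eqref{eq:voltage} give
\[
|\ip{b_e}{\psi_k}|\le\|b_e\|_*\|\bar A\eta_k\|_*\le\sqrt d\,\|\eta_k\|_*,
\qquad
|\ip{b_e}{\psi_k}|\le\frac d2\|\bar A\eta_k\|_1\le d .
\]
Since $|D_k|\le3/d$, it follows that
\begin{equation}\label{eq:incr}
|Z_{k+1}-Z_k|\le6,\qquad\E_k(Z_{k+1}-Z_k)^2\le\min\{\|\eta_k\|_*^2,d\}\cdot d\,\E_kD_k^2 .
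\end{equation}

\emph{Step 3: stopping.} Suppose that $\mathcal E$ holds and $Q_t>200z$. Let $j\le t$ be the first index with $\|\eta_j\|_*^2+Q_j>200z$. Then $Z_j>182z$ by~\eqref{eq:energy}. For $k<j$ we have $\|\eta_k\|_*^2\le200z$, so~\eqref{eq:incr} gives
\[
\langle Z\rangle_j\le\min\{200z,d\}\Bigl(12+\frac{18z}d\Bigr)\le2400z+18z\le2500z .
\]
Apply~\eqref{eq:freedman} with $v=2500z$ and $B=6$. Its threshold is $124z<182z$, so such an index $j$ exists with probability at most $2e^{-z}$. Adding $\Pr(\mathcal E^c)\le e^{-z}$ proves~\eqref{eq:Q}.
\end{proof}

\section{Additional Proofs}\label{sec:additional}

We begin with an observation that lets us use, at any time, the coupon-collector argument of~\cite{BF,Kra}.

\begin{lemma}\label{lem:untouched}
Let $\tau\le t$, and let $S\subseteq V$ satisfy $\mu_v(t-\tau)\le0$ for all $v\in S$. Let $\mathcal U$ be the event that some vertex of $S$ lies on none of the edges $e_{t-\tau},\dots,e_{t-1}$. If $\Pr(\mathcal U)>0$, then
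\[
\E[\Gap(t)\mid\mathcal U]\ge\frac1n\sum_{s=t-\tau}^{t-1}w_s .
\]
\end{lemma}

\begin{proof}
Condition on these $\tau$ edges, and choose an untouched vertex $v\in S$. Since $X(t)\perp\1$,
\[
\Gap(t)\ge-X_v(t)=-X_v(t-\tau)+\frac1n\sum_{s=t-\tau}^{t-1}w_s .
\]
By independence, the conditional mean of $X_v(t-\tau)$ is $\mu_v(t-\tau)\le0$.
\end{proof}

\subsection{The Gaussian Free Field}

In this subsection and the next, $G$ is regular and the edges are uniform. We use two standard facts about centered Gaussian vectors in $\R^V$. First, if all differences of coordinates have variance at most $s^2$, the expected oscillation is at most $Cs\sqrt{\log n}$. Second, the expected oscillation is monotone in the covariance for the semidefinite order $\preceq$, by Jensen's inequality.

\begin{proof}[Proof of Theorem~\ref{thm:gff}]
Let $\Sigma_t^w$ be the covariance of $\Gamma(t)$, and let $\Sigma_t$ be its value for unit arrivals. Both vanish on $\1$. For $\theta\perp\1$, a direct calculation gives
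\[
\E\ip\theta{c_{e_0}}^2=\frac1n\Bigl(\|\theta\|_2^2-\frac12\ip\theta{\Delta\theta}\Bigr).
\]
Hence, on an eigenvector of $\Delta=\mathcal L/d$ with eigenvalue $\ell\in[\lambda,2]$, the matrix $\Sigma_t$ has eigenvalue
\[
\frac{1-\ell/2}{n}\sum_{k<t}\Bigl(1-\frac\ell n\Bigr)^{2k}
=\Bigl(\frac1{2\ell}-\frac{1-1/n}{2(2-\ell/n)}\Bigr)\Bigl(1-\Bigl(1-\frac\ell n\Bigr)^{2t}\Bigr).
\]
The covariance of $\phi$ is $\frac12\Delta^+$, whose corresponding eigenvalue is $1/(2\ell)$. Thus $\Sigma_t^w\preceq\Sigma_t\preceq\frac12\Delta^+$, and so $\E\osc(\Gamma(t))\le M_G$. With Theorem~\ref{thm:main}, this proves (i).

For $t\ge t_*$, Lemma~\ref{lem:heat} gives $(1-\ell/n)^{2t}/(2\ell)\le n^{-2}/(2\lambda)\le10$. Therefore
\begin{equation}\label{eq:cov}
0\preceq\tfrac12\Delta^+-\Sigma_t\preceq11I .
\end{equation}
For unit arrivals, $\phi$ is thus distributed as $\Gamma(t)$ plus an independent Gaussian vector whose expected oscillation is $O(\sqrt{\log n})$. With Theorem~\ref{thm:main}, this proves (iii). If $w_s\ge\delta$ for all $s$, then $\Sigma_t^w\succeq\delta^2\Sigma_t$. Hence $\E\osc(\Gamma(t))\ge\delta M_G-C\sqrt{\log n}$, and the first bound in (ii) follows.

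For the second bound, use Lemma~\ref{lem:untouched} with $S=V$. For large $n$, take $\tau=\lfloor\frac1{10}n\log n\rfloor$. The expected number of untouched vertices is $n(1-2/n)^\tau\ge n^{3/4}$, and changing one edge changes their number by at most $2$. The bounded differences inequality gives $\Pr(\mathcal U^c)\le\exp(-n^{3/2}/(2\tau))\le\frac12$. Hence $\E[\Gap(t)]\ge\delta\tau/(2n)\ge c\delta\log n$. For bounded $n$, take $\tau=1$, in which case $\mathcal U$ always holds because $n\ge3$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:order}]
The canonical metric of $\phi$ is $\rho/\sqrt2$. By Talagrand's majorizing measure theorem~\cite{Tal}, $M_G$ and $\gamma_2(V,\rho)$ agree up to universal factors. Ding, Lee, and Peres~\cite{DLP} proved that $\tcov$ agrees up to universal factors with $|E|\,\gamma_2(V,\sqrt{\Reff})^2=\frac n2\gamma_2(V,\rho)^2$. Kahn, Linial, Nisan, and Saks~\cite{KLNS} proved that $\tcov\le Cn^2$ on regular graphs. The upper bounds now follow from Theorem~\ref{thm:gff}(i). For the lower bound, average the two inequalities of Theorem~\ref{thm:gff}(ii) with weights $c'\delta$ and $1-c'\delta$, where $c'$ is a sufficiently small universal constant.
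\end{proof}

\begin{remark}
Zhai~\cite[Corollary~1.5]{Zhai} showed that, in our normalization, $\tcov=(1+o(1))\,nM_G^2/4$ whenever the maximal hitting time is $o(\tcov)$. For such sequences of regular graphs, with unit arrivals and $t\ge t_*$, Theorem~\ref{thm:gff} gives
\[
\E[\Gap(t)]=(2+o(1))\sqrt{\tcov/n}+O(\log n).
\]
\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor:cycle}]
On the cycle, $\lambda=1-\cos(2\pi/n)\ge8/n^2$, so $t\ge t_*$. Vertices at distance $k$ satisfy $\E(\phi_u-\phi_v)^2=k(n-k)/n$. Thus the differences of $\phi$ have the same joint law as those of $(\sqrt n\,B(i/n))_{0\le i<n}$, where $B$ is a standard Brownian bridge. The oscillation of $\sqrt n\,B$ on each interval $[i/n,(i+1)/n]$ has Gaussian tails on a universal scale. Hence
\[
\Wass(\osc(\phi),\sqrt n\,\mathcal R)\le C\sqrt{\log n},
\]
and the first assertion follows from Theorem~\ref{thm:gff}(iii). For the second, $\Pr(\max B>x)=e^{-2x^2}$ gives $\E\mathcal R=2\int_0^\infty e^{-2x^2}\,\mathrm dx=\sqrt{\pi/2}$.
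\end{proof}

\subsection{Tails and Moments}

\begin{proof}[Proof of Theorem~\ref{thm:tail}]
We use the inequality of Klein and Rio~\cite[Theorems~1.1 and~1.2]{KR}. Let $Z$ be the maximum of finitely many sums $\sum_k\chi_k(f_k)$, where the $f_k$ are independent, the summands are centered and bounded by $1$, and each sum has variance at most $\sigma^2$. Then
\[
\Pr(|Z-\E Z|\ge x)\le2\exp\Bigl(-\frac{x^2}{2(\sigma^2+2\E Z)+3x}\Bigr).
\]
This applies to $Z=\osc(Y(t))=\max_{u,v}(Y_u(t)-Y_v(t))$, by~\eqref{eq:Yvar} and the bound $\osc(\bar A^kc_e)\le\frac12$. Proposition~\ref{prop:lindeberg} gives $|\E Z-\E\osc(\Gamma(t))|\le C\log n$. Since $\E\osc(\Gamma(t))\le M_G\le C\sigma\sqrt{\log n}$, we have $\sigma^2+2\E Z\le C(\sigma^2+\log n)$. This proves the tail bound with $Z$ in place of $\Gap(t)$. Proposition~\ref{prop:linear}, applied with $z+\log n$, transfers it to $\Gap(t)$. The upper bound on moments follows by integration.

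\medskip

Now let $w_s\equiv1$ and $t\ge\max\{t_*,np\}$, and write $m_p=(\E[\Gap(t)^p])^{1/p}$. Theorem~\ref{thm:gff}(ii) gives $m_p\ge c(M_G+\log n)$. A fixed vertex is untouched during the last $\tau=\lceil np\rceil$ rounds with probability $(1-2/n)^\tau\ge e^{-Cp}$. Lemma~\ref{lem:untouched} and Jensen's inequality therefore give $m_p\ge cp$.

It remains to show that $m_p\ge c\sigma\sqrt p$. Choose $u,v$ with $d\Reff(u,v)=\sigma^2$, and let $T=Y_u(t)-Y_v(t)$ and $s^2=\Var T$. By~\eqref{eq:cov}, $\sigma^2/2-22\le s^2\le\sigma^2/2$. As $m_p\ge cp$, it suffices to show that $m_p\ge cs\sqrt p$. For $p\le6$ this follows from $M_G\ge\E|\phi_u-\phi_v|\ge c\sigma$. For $p\ge s^2/4$ it follows from $m_p\ge cp$.

In the remaining range, put $\beta=\sqrt p/s\le\frac12$. The variable $T$ is a sum of independent centered terms bounded by $1$, and $1+x+x^2/3\le e^x\le1+x+x^2$ for $|x|\le1$. Hence $\E e^{\beta T}\ge e^{p/4}$ and $\E e^{2\beta T}\le e^{4p}$. The Paley--Zygmund inequality gives
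\[
\Pr\bigl(T\ge\tfrac18s\sqrt p\bigr)\ge\Pr\bigl(e^{\beta T}\ge\tfrac12e^{p/4}\bigr)\ge\tfrac14e^{-4p}.
\]
Since $\osc(Y(t))\ge|T|$, Proposition~\ref{prop:linear} yields $m_p\ge cs\sqrt p-C(p+\log n)$. Together with $m_p\ge c(p+\log n)$, this completes the proof.
\end{proof}

\subsection{An Irregular Example}

\begin{proof}[Proof of Proposition~\ref{prop:example}]
Attach a leaf to every vertex of $K_r$. The resulting graph has $n=2r$ vertices and $m=r(r+1)/2$ edges, and $d=1$, $\kappa=r$, $\Delta=\mathcal L$. By symmetry, $\mu(t)$ equals some value $y_t/2$ on the clique and $-y_t/2$ on the leaves. The recursion for $\mu$ reads
\[
y_{t+1}=\Bigl(1-\frac1m\Bigr)y_t+\frac{r-1}{2m},
\]
so $0\le y_t\le r/2$. The diameter is $3$, so~\eqref{eq:Yvar} gives $\Var(\Gamma_u(t)-\Gamma_v(t))\le3r$ for all $u,v$. Hence $\E\osc(\Gamma(t))\le r/2+C\sqrt{r\log r}\le Cn$.

Now apply Lemma~\ref{lem:untouched} to the set of leaves, with $\tau=\lfloor\frac12m\log r\rfloor\le t$. The expected number of untouched leaves is $r(1-1/m)^\tau$, which tends to infinity. The events that two given leaves are untouched are negatively correlated, because $1-2/m\le(1-1/m)^2$. By Chebyshev's inequality, $\Pr(\mathcal U)\ge\frac12$ for large $r$. Therefore $\E[\Gap(t)]\ge\tau/(2n)\ge cn\log n$.
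\end{proof}

\section{Further Discussion}

On regular graphs, the questions left open by Theorem~\ref{thm:main} concern the scale $\log n$ and below. When $M_G=O(\log n)$, as on expanders and on tori of dimension at least two, the long-run expected gap for unit arrivals has order $\log n$, but we do not identify its leading constant. Vertices that stay untouched for a long time contribute at this scale, and the Gaussian process does not account for them. The two-dimensional torus is the most interesting case, since there the free field contributes at the same order.

\medskip

For arrivals bounded away from zero, Theorems~\ref{thm:main} and~\ref{thm:gff}(ii) show that the expected gap has order $\E\osc(\Gamma(t))+\log n$ at every time $t\ge\frac12n\log n$. At much earlier times, or when most arrivals are close to zero, the gap may be smaller than our error term, and we then obtain only an upper bound.

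\medskip

For irregular graphs, we do not claim that the dependence on $\kappa$ and $g_t$ in Theorem~\ref{thm:general} is optimal. Proposition~\ref{prop:example} shows that a formula for the order of the gap on all graphs needs a term beyond $\E\osc(\Gamma(t))+\log n$. It would be interesting to know whether such a term is needed when the maximum degree is bounded.

\end{document}
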